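\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}

\begin{document}

\title{Coloring hypergraphs defined by stabbed pseudo-disks:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many colors are needed for a finite planar point set if, in a given family of pseudo-disks with a common point, no member containing at least two of the points may be monochromatic? Ackerman, Keszegh and P\'alv\"olgyi proved that three colors suffice, and that two may fail even if only members containing many points are considered. We give a short, self-contained proof of their theorem. An identity between angles shows that some point has at most two Delaunay neighbors, and the coloring follows by induction. For the lower bound we define the pseudo-disks by an explicit formula. The only topology used is the Jordan curve theorem and the basic properties of winding numbers.
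\end{abstract}

\section{Introduction}

A finite point set $S$ and a family $\F$ of planar regions \emph{realize} the hypergraph $H(S,\F)$ with vertex set $S$ and hyperedges $D\cap S$, $D\in\F$. A coloring of a hypergraph is \emph{proper} if no hyperedge with at least two vertices is monochromatic. For a class $\HH$ of hypergraphs, $m(\HH,c)$ is the smallest $m$ for which each member of $\HH$ has a $c$-coloring without monochromatic hyperedges of size $m$ or more, and $\chi_m(\HH)$ is the smallest $c$ for which such an $m$ exists.

For disks, the Four Color Theorem gives a proper $4$-coloring. Pach, Tardos and T\'oth~\cite{PTT} showed that $\chi_m>2$, and Dam\'asdi and P\'alv\"olgyi~\cite{DP} showed that $\chi_m=4$. One color can be saved if the regions are \emph{stabbed}, that is, if some point belongs to all of them. This is true even for \emph{pseudo-disks}, whose boundaries meet pairwise at most twice (see Definition~\ref{def:pd}).

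\begin{thm}[Ackerman, Keszegh and P\'alv\"olgyi~\cite{AKP}]\label{thm:main}
For every stabbed family $\F$ of pseudo-disks and every finite point set $S$, the hypergraph $H(S,\F)$ has a proper $3$-coloring. On the other hand, for every $m$ one can choose such $\F$ and $S$ so that each $2$-coloring of $S$ leaves a monochromatic hyperedge of size at least $m$.

Thus the class $\F_\odot$ of these hypergraphs satisfies $m(\F_\odot,3)=2$ and $\chi_m(\F_\odot)=3$.
\end{thm}

There are two proofs of the upper bound in~\cite{AKP}. One combines Pinchasi's shrinking lemma~\cite{Pin}, which rests on a sweeping theorem~\cite{SH}, with an even-crossing lemma~\cite{BPR}, the simple connectivity of unions of stabbed pseudo-disks, and the Hanani--Tutte theorem. The other perturbs the regions, transforms them into pseudo-parabolas to obtain an order of the points, and then finds a so-called unsplittable pair in every hyperedge by a case analysis.

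The proof given here needs none of these steps. The regions are never modified, no graph is drawn, and the only facts needed about pseudo-disks concern two of them at a time. Touching points, multiple crossings and points on boundaries, including the common point, require no separate treatment.

The \emph{Delaunay-graph} $G(S,\F)$ is the graph on $S$ whose edges are the two-element hyperedges of $H(S,\F)$. We derive the upper bound from the following statement.

\begin{proposition}\label{prop:degree}
If $\F$ is a stabbed family of pseudo-disks and $S$ is finite and non-empty, then $G(S,\F)$ has a vertex of degree at most two.
\end{proposition}

\paragraph{$ABAB$-free hypergraphs.}
A hypergraph on an ordered vertex set is \emph{$ABAB$-free}~\cite{KP} if there are no hyperedges $A,B$ and vertices $a<b<a'<b'$ with $a,a'\in A\setminus B$ and $b,b'\in B\setminus A$. We use this notion only for the lower bound. As in~\cite{AKP}, we take the tree hypergraph of~\cite{PTT} with the $ABAB$-free order found by Keszegh and P\'alv\"olgyi~\cite{KP}. In~\cite{AKP} such a hypergraph is realized by drawing curves, repeatedly removing empty lenses, and closing the curves up. We replace this process by one formula.

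\paragraph{Further related work.}
Several of our ingredients are known. Coloring by deleting a vertex of small Delaunay degree is a standard method; see Smorodinsky~\cite{Smo}. Lemma~\ref{lem:dirac} is a form of Dirac's theorem~\cite{Dir} that minimum degree three forces a subdivision of $K_4$, and we prove it by the usual rotation of a longest path. The final computation in Section~\ref{sec:upper} is a parity argument of van Kampen type, akin to the planar topological Radon theorem and its winding number version for $K_4$; see~\cite{Sko,AM}. The formula in Section~\ref{sec:lower} compares hyperedges lexicographically, as was done for incidence matrices in~\cite{KPdual}. Our contribution is the angle function of Section~\ref{sec:properties}, which lets the parity argument work directly on the given regions, and the way these ingredients are combined.

The lower bound holds even for stabbed ordinary disks, by a longer perturbation argument~\cite{DP}. For the connection between $ABAB$-free hypergraphs and outerplanar supports see~\cite{RS}, and for the area in general see the survey~\cite{survey}.

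\paragraph{Outline.}
Section~\ref{sec:coloring} contains the two combinatorial steps, and Section~\ref{sec:properties} the two topological ones. They are put together in Section~\ref{sec:upper}. The lower bound is proved in Section~\ref{sec:lower}, and Section~\ref{sec:conclusions} has some closing remarks.

\section{Coloring with the Delaunay-graph}\label{sec:coloring}

We first show that Proposition~\ref{prop:degree} is all that we need.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:degree}]
Use induction on $|S|$, the empty set being trivial. Let $v$ have degree at most two in $G(S,\F)$. Take a proper $3$-coloring of $H(S\setminus\{v\},\F)$, and give $v$ a color that none of its neighbors in $G(S,\F)$ has.

Let $D\in\F$ contain at least two points of $S$. If it contains two points of $S\setminus\{v\}$, then it contains two colors by induction. Otherwise $D\cap S$ is an edge of $G(S,\F)$ at $v$, and its ends have different colors.
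\end{proof}

If Proposition~\ref{prop:degree} failed, the Delaunay-graph would contain the following configuration.

\begin{lemma}\label{lem:dirac}
A non-empty finite graph with minimum degree at least three has distinct vertices $a,b,c,d$ such that, for each of the three ways of splitting them into two pairs, the two pairs are the ends of two vertex-disjoint paths.
\end{lemma}

\begin{proof}
If $v_1\dots v_k$ is a longest path, then all neighbors of $v_1$ lie on it. So there is a least $i\ge3$ for which $v_1v_i$ is an edge, and $v_1$ has another neighbor $v_j$ with $j>i$. Choose the longest path so that $i$ is as small as possible. The path $v_{i-1}\dots v_1v_i\dots v_k$ is also longest, and its first vertex is adjacent to its $i$th. By minimality it has the same value of $i$, so $v_{i-1}$ has a neighbor $v_\ell$ with $\ell>i$.

Put $a=v_1$, $b=v_{i-1}$, $c=v_i$ and $d=v_{i+1}$. The required pairs of paths are $v_1\dots v_{i-1}$ and the edge $cd$; the edge $bc$ and $v_1v_jv_{j-1}\dots v_{i+1}$; and the edge $ca$ and $v_{i-1}v_\ell v_{\ell-1}\dots v_{i+1}$.
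\end{proof}

\section{Properties of pseudo-disks}\label{sec:properties}

\begin{defi}\label{def:pd}
A family of compact planar regions, each bounded by a Jordan curve, is a family of \emph{pseudo-disks} if the boundaries of any two members either have at most one common point, or have exactly two and cross at both. At a crossing, each boundary passes from the interior of the other region to its exterior.
\end{defi}

It follows that for any members $A$ and $B$, each of the sets $\partial A\cap B$ and $\partial A\setminus B$ is empty, a point, an arc (closed or open), or all of $\partial A$. In particular, both are path-connected, where we count the empty set as path-connected.

\begin{lemma}\label{lem:connected}
If $A$ and $B$ are members of a family of pseudo-disks, possibly equal, then $A\cap B$ and $A\setminus B$ are path-connected.
\end{lemma}

\begin{proof}
Every point of $A\cap B$ is joined within $A\cap B$ to the set $(\partial A\cap B)\cup(\partial B\cap A)$: follow a ray until it first meets one of the boundaries. If the boundaries meet, this set is the union of two intersecting path-connected sets. If they do not, the regions are disjoint or nested, and the set is empty or is the boundary of the smaller region. In each case it is path-connected.

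Every point of $A\setminus B$ is joined within $A\setminus B$ to the path-connected set $\partial A\setminus B$: by the Jordan curve theorem there is a path from the point to infinity that avoids $B$, and we follow it until it first meets $\partial A$.
\end{proof}

Now let $\F$ be a stabbed family of pseudo-disks. Identify the plane with $\mathbb C$ so that every member contains $0$. All congruences below are modulo $2\pi$.

For a path $\gamma$ and a point $p$ not on it, let $w(\gamma,p)$ be the total change of a continuously chosen argument of $z-p$ as $z$ runs along $\gamma$. This quantity is additive under concatenation of paths and continuous in $p$. If $\gamma$ is closed, it is $2\pi$ times the winding number, so it vanishes for $p$ in the unbounded component of the complement of $\gamma$.

Suppose that some $D\in\F$ contains $q$ but not $p$. Define
\[
\theta(p,q)=w(\gamma,p),\qquad\text{where $\gamma$ is a path from $0$ to $q$ in $D$.}
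\]
For convex regions this is just the signed angle at $p$ in the triangle $0pq$. In general, the value does not depend on $\gamma$: two choices form a closed path in $D$, which does not wind around $p$, since the complement of $D$ is connected and unbounded. Nor does it depend on $D$: if $D'$ is another choice, then by Lemma~\ref{lem:connected} we may take $\gamma$ in $D\cap D'$.

Call $p$ and $q$ \emph{separated} if each of them lies in a member of $\F$ that misses the other. Such points are distinct and non-zero, and for them we put
\[
\delta(p,q)=\theta(p,q)-\theta(q,p).
\]
Since $\theta(p,q)\equiv\arg(q-p)-\arg(-p)$, we have
\begin{equation}\label{eq:delta}
\delta(q,p)=-\delta(p,q)\qquad\text{and}\qquad \delta(p,q)\equiv\pi+\arg q-\arg p .
\end{equation}

\begin{lemma}\label{lem:constant}
If $A,B\in\F$ and $a,b\in A\setminus B$, then $\delta(a,z)-\delta(b,z)$ has the same value for all $z\in B\setminus A$.
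\end{lemma}

\begin{proof}
By Lemma~\ref{lem:connected} it is enough to let $z$ move along a path in $B\setminus A$. The angles $\theta(z,a)$ and $\theta(z,b)$ vary continuously, as they can be computed from fixed paths in $A$, which $z$ avoids. So do $\theta(a,z)$ and $\theta(b,z)$, as they can be computed from a path in $B$ that is extended as $z$ moves. Hence $\delta(a,z)-\delta(b,z)$ varies continuously. By~\eqref{eq:delta} it is always congruent to $\arg b-\arg a$, so it is constant.
\end{proof}

\section{Proof of Proposition~\ref{prop:degree}}\label{sec:upper}

Suppose that all degrees in $G=G(S,\F)$ are at least three. Then any two distinct points $p,q\in S$ are separated. Indeed, $q$ has a neighbor other than $p$, the pseudo-disk defining this edge contains $q$ but not $p$, and the same holds with $p$ and $q$ exchanged. For distinct $a,b,x,y\in S$ we may therefore write
\[
[ab\,|\,xy]=\delta(a,x)-\delta(b,x)-\delta(a,y)+\delta(b,y).
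\]
If $ab$ and $xy$ are edges of $G$, then $[ab\,|\,xy]=0$, by Lemma~\ref{lem:constant} applied to the pseudo-disks defining them. Consequently, for vertex-disjoint paths $a_0\dots a_r$ and $x_0\dots x_s$ in $G$ with $r,s\ge1$, telescoping gives
\[
[a_0a_r\,|\,x_0x_s]=\sum_{i=1}^{r}\sum_{j=1}^{s}[a_{i-1}a_i\,|\,x_{j-1}x_j]=0 .
\]

Take $a,b,c,d$ from Lemma~\ref{lem:dirac}. Then $[ab\,|\,cd]$, $[bc\,|\,ad]$ and $[ca\,|\,bd]$ all vanish. In their sum the terms involving $d$ cancel, and the antisymmetry of $\delta$ leaves
\[
0=[ab\,|\,cd]+[bc\,|\,ad]+[ca\,|\,bd]=2\bigl(\delta(a,c)+\delta(c,b)+\delta(b,a)\bigr).
\]
But~\eqref{eq:delta} gives $\delta(a,c)+\delta(c,b)+\delta(b,a)\equiv3\pi\not\equiv0$, a contradiction. This proves Proposition~\ref{prop:degree}, and with it the upper bound in Theorem~\ref{thm:main}.\qed

\section{Proof of the lower bound in Theorem~\ref{thm:main}}\label{sec:lower}

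The statement of the next lemma is from~\cite{AKP}; we prove it by a direct construction.

\begin{lemma}\label{lem:realize}
Every finite $ABAB$-free hypergraph is realized by a point set and a stabbed family of pseudo-disks.
\end{lemma}

\begin{proof}
Number the vertices $0,\dots,n-1$ in their order, and read these numbers modulo $n$. For a hyperedge $A$ with indicator function $\mathbf 1_A$ and an integer $j$, let
\[
r_A(j)=1+\sum_{k=0}^{n-1}2^{-k}\,\mathbf 1_A(j-k),
\]
and interpolate linearly between consecutive integers. Let $D_A$ be the region bounded by the Jordan curve that has distance $r_A(t)$ from the origin in direction $2\pi t/n$. It contains the origin in its interior. Place vertex $j$ at distance $2$ from the origin in direction $2\pi j/n$. Since $r_A(j)\ge2$ exactly when $j\in A$, the vertices in $D_A$ are those of $A$.

Let $A\neq B$ be hyperedges. Each power $2^{-k}$ in the sum exceeds all later ones together. Hence $r_A(j)-r_B(j)$ is positive if the first of $j,j-1,j-2,\dots$ to lie in the symmetric difference of $A$ and $B$ belongs to $A$, and negative if it belongs to $B$. Thus every zero of $r_A-r_B$ is a sign change, and the number of zeros in a period is the number of switches between $A\setminus B$ and $B\setminus A$ in the cyclic order of the symmetric difference. This number is even, and it is less than four because the hypergraph is $ABAB$-free. So $\partial D_A$ and $\partial D_B$ are disjoint, or meet in exactly two points and cross at both.
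\end{proof}

It remains to recall the example of~\cite{PTT,KP}. We may assume $m\ge2$. Take the rooted tree with $m$ levels in which every non-leaf has $m$ children. As hyperedges take the set of children of each non-leaf, and the vertex set of each root-to-leaf path. All of them have size $m$. If a $2$-coloring makes no set of children monochromatic, then every non-leaf has a child of its own color, and following such children from the root gives a monochromatic path.

To order the vertices, define a list $L(v)$ of the proper descendants of $v$. It is empty for a leaf, and if $v$ has children $c_1,\dots,c_m$, then
\[
L(v)=c_m,\dots,c_1,\ L(c_1),\dots,L(c_m).
\]
The order consists of the root followed by its list. In a forbidden alternation, each of $A\setminus B$ and $B\setminus A$ has an element between two elements of the other. A set of children is an interval of the order, so it takes part in no such alternation. If two paths $A$ and $B$ branch at $v$, into $c_i$ and $c_j$ respectively with $i<j$, then their symmetric difference appears in the order
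\[
c_j,\quad c_i,\quad A\cap L(c_i),\quad B\cap L(c_j).
\]
Here no element of $B\setminus A$ lies between two elements of $A\setminus B$. So the hypergraph is $ABAB$-free, and Lemma~\ref{lem:realize} completes the proof of Theorem~\ref{thm:main}.\qed

\section{Conclusions}\label{sec:conclusions}

Theorem~\ref{thm:main} and Lemma~\ref{lem:realize} also recover the result of~\cite{AKP} that $ABAB$-free hypergraphs have proper $3$-colorings. For that result the induction of Section~\ref{sec:coloring} is already enough. Restricting the hyperedges to a subset of the vertices keeps the hypergraph $ABAB$-free, so the two-element hyperedges of each restriction form an outerplanar graph, which has a vertex of degree at most two.

It is also shown in~\cite{AKP} that every hypergraph realized by stabbed pseudo-disks has an $ABAB$-free order. We have not reproved this, since Theorem~\ref{thm:main} does not require it.

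\end{document}
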